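\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cat}{\mathrm{Cat}_\infty}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Un}{{\textstyle\int}}
\newcommand{\Unc}{{\textstyle\int^{\mathrm{ct}}}}
\newcommand{\laxcolim}{\mathrm{colim}^{\mathrm{lax}}}
\newcommand{\oplaxcolim}{\mathrm{colim}^{\mathrm{oplax}}}
\newcommand{\laxlim}{\mathrm{lim}^{\mathrm{lax}}}
\newcommand{\oplaxlim}{\mathrm{lim}^{\mathrm{oplax}}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Tw}{Tw}
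\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{On lax limits of $\infty$-categories and the Yoneda lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Berman's formulas for partially lax limits and colimits of $\infty$-categories. The main step is a direct computation of mapping spaces, by the Yoneda lemma, in a colimit of cocartesian fibrations. No special case of the formulas is assumed. In particular, the argument reproves the theorem of Gepner-Haugseng-Nikolaus on which the original proof depends.
\end{abstract}

\section{Introduction}
\noindent A diagram of $\infty$-categories can be assembled into a single $\infty$-category in two ways: by a weighted colimit, or by the Grothendieck construction. The first has a universal property, while the second has explicit objects and mapping spaces. The basic comparison is due to Gepner, Haugseng and Nikolaus. (We use the words `lax' and `oplax' as in \cite{Berman}.)

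\begin{theorem}[\cite{GHN} 1.1]\label{ThmGHN}
The lax colimit of a functor $F:I\to\Cat$ is the total $\infty$-category of the cocartesian fibration $\Un F\to I$. Its oplax colimit is that of the cartesian fibration $\Unc F\to I^\op$.
\end{theorem}

\noindent Berman extended this to \emph{partially} lax limits and colimits, whose cones must commute up to equivalence over a chosen class of marked morphisms of $I$. The purpose of this note is to give a simpler proof of his result:

\begin{theorem*}[\cite{Berman} 4.4; Theorem \ref{ThmMain} below]
Let $I$ be a small marked $\infty$-category and $F:I\to\Cat$ a functor. In $\Un F$ and $\Unc F$, mark the (co)cartesian lifts of the marked morphisms. Then:
\begin{itemize}
\item inverting the marked morphisms of $\Un F$ and $\Unc F$ gives the lax and oplax colimits of $F$;
\item the marked sections of $\Un F$ and $\Unc F$ form the lax and oplax limits of $F$.
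\end{itemize}
\end{theorem*}

\noindent The difficult half concerns colimits, because a colimit of $\infty$-categories usually has inaccessible mapping spaces. However, its \emph{presheaves} are easy to describe, since they form a limit. So instead of computing a mapping space, we write down the expected answer as a presheaf and check that it has the universal property of a representable one. In our situation the check takes place in a single fibre, where it is the Yoneda lemma. This shows in a few lines that $\Un$ preserves colimits. Every $F$ is a coend of functors $\Map(j,-)\times F(i)$, and $\Un$ turns this coend into the one that defines the lax colimit.

Several proofs are already known. Berman's starts from the fully lax case in \cite{GHN} and from Lurie's formula for ordinary limits. The treatment of the fully lax case in \cite{GHN} begins with $I=\Delta^n$, using Lurie's mapping simplex, and reaches general $I$ after three preparatory sections. Abell\'an Garc\'ia \cite{Abellan} proved the colimit formula independently, using marked simplicial sets and $\infty$-bicategories. Gagna, Harpaz and Lanari \cite{GHL} developed partially lax limits for $(\infty,2)$-categories. Abell\'an, Haugseng and Martini \cite{AHM} prove the $(\infty,2)$-categorical form of the theorem model-independently, after constructing free and cofree fibrations. The underlying 2-categorical notion is studied in \cite{DDS}; for lax colimits in higher dimensions see \cite{GepnerHeine}.

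The statement that $\Un$ preserves colimits is also known. Ramzi (\cite{Ramzi}, Appendix A) proves it by presenting the colimit as a localization of a fibration in two variables and applying Hinich's theorem on fibrewise localization (\cite{Hinich} 2.1.4). Our contribution is the direct proof of this statement (Proposition \ref{PropColim}) and the resulting route to the theorem. It needs no reduction to simplices, no cofree fibrations or exponentiability, no theorem on fibrewise localization, and no $(\infty,2)$-categories. We take the straightening equivalence as given, since it is needed to state the theorem. For limits we follow the free fibration argument of \cite{GHN}, with markings added as in \cite{Abellan}. That half is not new, and we include a short proof so that neither half is quoted.

Sections 2 and 3 contain the definitions and the general facts that we use. The proof is in Section 4, and Section 5 works out two cases.

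\section{Marked $\infty$-categories and fibrations}
\noindent We write $\Nat$ for mapping spaces in functor $\infty$-categories. Presheaves take values in spaces. A map of spaces is a \emph{monomorphism} if its fibres are empty or contractible, that is, if it is the inclusion of some components.

\begin{definition}
A \emph{marked $\infty$-category} $C^\dag$ is an $\infty$-category $C$ with a class of morphisms that contains the equivalences and is closed under homotopy and composition. Its \emph{localization} $C\to|C^\dag|$ is characterized as follows: for every $X$, the map $\Map(|C^\dag|,X)\to\Map(C,X)$ is a monomorphism onto the functors that invert the marked morphisms.
\end{definition}

\begin{lemma}\label{LemEasy}\leavevmode
\begin{enumerate}
\item The map $\Map(|C^\dag|\times K,X)\to\Map(C\times K,X)$ is a monomorphism onto the functors that invert $(m,\id_x)$ for all marked $m$ and all $x\in K$.
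\item A limit of monomorphisms $Y'_t\to Y_t$ of spaces is a monomorphism. Its image consists of the points whose projection to each $Y_t$ lies in $Y'_t$.
\item Every object of a colimit $P$ in $\Cat$ is equivalent to the image of an object in some term of the diagram.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply the definition with target $\Fun(K,X)$. For (2), note that fibres commute with limits. For (3), the colimit cocone factors through the full subcategory spanned by these images, and hence so does $\id_P$.
\end{proof}

\noindent We use three standard facts about fibrations.
\begin{itemize}
\item[(S)] \emph{Straightening} (\cite{HTT} 3.2.0.1; \cite{GHN} Appendix A). The functor $\Un$ is an equivalence from $\Fun(I,\Cat)$ to the $\infty$-category of cocartesian fibrations over $I$ and functors over $I$ preserving cocartesian morphisms. It is compatible with base change in $I$. In particular, there are natural equivalences $(\Un F)_k\simeq F(k)$ and $\Un(F\times K)\simeq(\Un F)\times K$ for $k\in I$ and $K\in\Cat$. Dually, presheaves correspond to right fibrations.

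\item[(L)] \emph{Lifting} (\cite{HTT} 3.1.2.1, 2.4.1.5, 2.4.1.7). Let $E\to I$ be a cocartesian fibration. A natural transformation of functors $K\to I$, together with a lift of its source to $E$, has an essentially unique objectwise cocartesian lift. A morphism over an equivalence is cocartesian if and only if it is an equivalence. If $e$ is cocartesian, then a composite $e'e$ is cocartesian if and only if $e'$ is.

\item[(C)] \emph{Cofinality} (\cite{HTT} 4.1.1.1, 4.1.3.1). A functor $B_0\to B$ that has a left adjoint is cofinal. That is, $\Map_{/B}(B,R)\to\Map_{/B}(B_0,R)$ is an equivalence for every right fibration $R\to B$.
\end{itemize}

\section{Lax limits}
\noindent Fix a small marked $\infty$-category $I^\dag$. Let $\Tw(I)\to I\times I^\op$ be the right fibration classified by $\Map_I(-,-)$. Its objects are the morphisms $f:i\to j$ of $I$. We need one general fact about it.
\begin{itemize}
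\item[(E)] \emph{The end formula} (\cite{Glasman} 2.3; \cite{GHN} 5.1). For functors $F,G$ from $I$ to any $\infty$-category, there is a natural equivalence
$$\Nat(F,G)\simeq\lim_{(f:i\to j)\in\Tw(I)^\op}\Map(F(i),G(j)),$$
which sends $\alpha$ to the family with components $G(f)\alpha_i$.
\end{itemize}

\noindent The slices of $I$ have their usual functoriality. Thus $I_{j/}=\Un\Map_I(j,-)$, naturally in $j$, and $I_{/-}$ classifies the cocartesian fibration
$$\ev_1:\Ar(I)=\Fun(\Delta^1,I)\to I.$$
A morphism of $\Ar(I)$ is cocartesian exactly when $\ev_0$ inverts it (\cite{HTT} 2.4.7.12). One can equally define $I_{-/}$ by straightening $\ev_0$, as in \cite{GHN}, because $(\ev_0,\ev_1)$ classifies the mapping space functor; see for instance \cite{Stefanich}. We mark a morphism of $I_{j/}$ or $I_{/i}$ when its image in $I$ is marked.

\begin{definition}[\cite{Berman} 3.3]\label{DefLax}
For $F:I\to\Cat$, put
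\begin{align*}
\laxcolim(F)&=\colim_{(i\to j)\in\Tw(I)}|I^\dag_{j/}|\times F(i),\\
\laxlim(F)&=\lim_{(i\to j)\in\Tw(I)^\op}\Fun(|I^\dag_{/i}|,F(j)).
\end{align*}
The oplax colimit and limit are defined by the same formulas, with the weights $|I^\dag_{j/}|^\op$ and $|I^\dag_{/i}|^\op$.
\end{definition}

\begin{remark}
The displayed definition in \cite{Berman} writes $\Tw(I)$ in both formulas. The limit is specified there to be the end of \cite{GHN}, and this is indexed by $\Tw(I)^\op$.
\end{remark}

\begin{lemma}[co-Yoneda lemma]\label{LemCoYoneda}
Every $F:I\to\Cat$ is a colimit
$$F\simeq\colim_{(f:i\to j)\in\Tw(I)}\Map_I(j,-)\times F(i)$$
in $\Fun(I,\Cat)$. The leg of the cocone at $f$ restricts to $F(f)$ on $\{\id_j\}\times F(i)$.
\end{lemma}

\begin{proof}
By the Yoneda lemma, restriction to $\{\id_j\}\times K$ is a natural equivalence $\Nat(\Map_I(j,-)\times K,G)\simeq\Map(K,G(j))$. So the colimit corepresents $G\mapsto\lim\Map(F(i),G(j))$, which is $\Nat(F,G)$ by (E). The universal cocone corresponds to $\id_F$, whose components are the $F(f)$.
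\end{proof}

\section{Lax limits of $\infty$-categories}
\noindent Write $F^\op$ for the functor $i\mapsto F(i)^\op$. The cartesian fibration classified by $F$ is $\Unc F=(\Un F^\op)^\op\to I^\op$.

\begin{definition}
In $\Un F^\dag$, the marked morphisms are the cocartesian lifts of marked morphisms of $I$. In $\Unc F^\dag$, they are the cartesian lifts of marked morphisms of $I^\op$. We write $\Fun^\dag_{/I}(I^\dag,\Un F^\dag)$ for the full subcategory of $\Fun_{/I}(I,\Un F)$ on the \emph{marked sections}, those that preserve marked morphisms, and similarly for $\Unc F$.
\end{definition}

\begin{theorem}\label{ThmMain}
For every small marked $\infty$-category $I^\dag$ and every functor $F:I\to\Cat$, there are equivalences
\begin{align*}
\laxcolim(F)&\simeq|\Un F^\dag|,&\laxlim(F)&\simeq\Fun^\dag_{/I}(I^\dag,\Un F^\dag),\\
\oplaxcolim(F)&\simeq|\Unc F^\dag|,&\oplaxlim(F)&\simeq\Fun^\dag_{/I^\op}(I^{\op\dag},\Unc F^\dag).
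\end{align*}
\end{theorem}

\noindent We begin with a lemma that moves a computation into one fibre. The adjoint in its proof is a variant of the familiar one that computes Kan extensions along cocartesian fibrations fibrewise (compare \cite{Kerodon}, Tag 02ZN).

\begin{lemma}\label{LemFibre}
Let $q:E'\to E$ be a functor between cocartesian fibrations over $I$ that preserves cocartesian morphisms, and let $y\in E_k$. For every presheaf $\varphi$ on $E'$, restriction is an equivalence
$$\Nat\big(\Map_E(q(-),y),\,\varphi\big)\xrightarrow{\ \sim\ }\Nat\big(\Map_{E_k}(q(-),y),\,\varphi|_{E'_k}\big).$$
\end{lemma}

\begin{proof}
The two presheaves of maps into $y$ classify the right fibrations
$$B=E'\times_E E_{/y}\to E',\qquad B_0=E'_k\times_{E_k}(E_k)_{/y}\to E'_k.$$
If $\varphi$ classifies $R\to E'$, the map in question is $\Map_{/E'}(B,R)\to\Map_{/E'}(B_0,R)$. By (C), it suffices to show that $B_0\to B$ has a left adjoint.

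Take $(x,\,a:qx\to y)$ in $B$, with $a$ lying over $f:i\to k$. Let $e:x\to x'$ be a cocartesian lift of $f$. Since $qe$ is cocartesian, $a\simeq a'\circ qe$ for some $a':qx'\to y$ in $E_k$. For $(z,\,b:qz\to y)$ in $B_0$, consider the square
$$\xymatrix@C=3.5em{
\Map_{E'_k}(x',z)\ar[r]^{-\circ e}\ar[d]_{b\circ q(-)}&\Map_{E'}(x,z)\ar[d]^{b\circ q(-)}\\
\Map_{E_k}(qx',y)\ar[r]^{-\circ qe}&\Map_E(qx,y).
}$$
The right column lies over $\Map_I(i,k)$. As $e$ and $qe$ are cocartesian, the left column is its fibre over $f$, so the square is a pullback. Taking vertical fibres over $a'$ and $a$, we see that composition with $e$ is an equivalence
$$\Map_{B_0}\big((x',a'),(z,b)\big)\simeq\Map_B\big((x,a),(z,b)\big).$$
Hence the left adjoint exists, and it sends $(x,a)$ to $(x',a')$.
\end{proof}

\begin{proposition}\label{PropColim}
The functor $\Un:\Fun(I,\Cat)\to\Cat$ preserves small colimits.
\end{proposition}

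\begin{proof}
Let $F=\colim_t F_t$, and write $E^t=\Un F_t$ and $E=\Un F$. Put $P=\colim_t E^t$. The functors $q_t:E^t\to E$ induce $c:P\to E$, which we must show is an equivalence.

Colimits of functors are pointwise, so $E_k=\colim_t E^t_k$ for each $k\in I$. The colimit of the inclusions $E^t_k\to E^t$ is therefore a functor $u_k:E_k\to P$, and $cu_k$ is the inclusion of the fibre. In particular $c$ is essentially surjective.

Fix $y\in E_k$ and a presheaf $\varphi$ on $P$. Passing to presheaves turns colimits of $\infty$-categories into limits, and mapping spaces in a limit are limits of mapping spaces. Restriction along $u_k$ thus factors as
\begin{align*}
\Nat\big(\Map_E(c(-),y),\,\varphi\big)
&\simeq\lim_t\Nat\big(\Map_E(q_t(-),y),\,\varphi|_{E^t}\big)\\
&\simeq\lim_t\Nat\big(\Map_{E_k}(q_t(-),y),\,\varphi|_{E^t_k}\big)\\
&\simeq\Nat\big(\Map_{E_k}(-,y),\,u_k^*\varphi\big),
\end{align*}
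where the middle equivalence is Lemma \ref{LemFibre}. By the Yoneda lemma the last space is $\varphi(u_ky)$, and the composite is evaluation at $\id_y\in\Map_E(cu_ky,y)$.

Since $\varphi$ was arbitrary, the element $\id_y$ exhibits $\Map_E(c(-),y)$ as represented by $u_ky$. In other words,
$$c:\Map_P(-,u_ky)\to\Map_E(c(-),cu_ky)$$
is an equivalence. By Lemma \ref{LemEasy}(3), every object of $P$ comes from some $E^t$, hence from some $E^t_k$, and so is equivalent to some $u_ky$. Therefore $c$ is fully faithful.
\end{proof}

\noindent For limits we need the following marked form of the statement that $\Ar(I)$ is the free cocartesian fibration on $\id_I$ (\cite{GHN}, Section 4; \cite{Abellan}, Section 2). Let $\delta:I\to\Ar(I)$ send an object to its identity. Write $\Fun^{\mathrm{cc}}_{/I}$ for the $\infty$-category of functors over $I$ that preserve cocartesian morphisms.

\begin{lemma}\label{LemFree}
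For $E=\Un F$, restriction along $\delta$ is an equivalence
$$\Fun^{\mathrm{cc}}_{/I}(\Ar(I),E)\xrightarrow{\ \sim\ }\Fun_{/I}(I,E).$$
The section $\Phi\delta$ is marked if and only if each functor on fibres $\Phi_k:I_{/k}\to E_k$ inverts the marked morphisms.
\end{lemma}

\begin{proof}
Let $\tau:\ev_0\to\ev_1$ be the tautological transformation. For a section $\sigma$, let $\sigma\ev_0\to\bar\sigma$ be the objectwise cocartesian lift of $\tau$. This is functorial in $\sigma$, by (L) with $K=\Fun_{/I}(I,E)\times\Ar(I)$. A morphism $\alpha$ of $\Ar(I)$, from $f:a\to b$ to $f':a'\to b'$, gives a square
$$\xymatrix@C=4.5em{
\sigma(a)\ar[r]^{\sigma(\ev_0\alpha)}\ar[d]&\sigma(a')\ar[d]\\
\bar\sigma(f)\ar[r]^{\bar\sigma(\alpha)}&\bar\sigma(f')
}$$
with cocartesian vertical maps. By (L), if the top map is cocartesian then so is the bottom map. In particular, $\bar\sigma$ preserves cocartesian morphisms.

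Since $\tau\delta$ is the identity, $\bar\sigma\delta\simeq\sigma$ naturally in $\sigma$. In the other direction, the squares $(\id_a,f):\id_a\to f$ form an objectwise cocartesian transformation $\varepsilon:\delta\ev_0\to\id_{\Ar(I)}$ over $\tau$. If $\Phi$ preserves cocartesian morphisms, then $\Phi\varepsilon:\Phi\delta\ev_0\to\Phi$ is an objectwise cocartesian lift of $\tau$. Uniqueness in (L), with $K=\Fun^{\mathrm{cc}}_{/I}(\Ar(I),E)\times\Ar(I)$, gives $\overline{\Phi\delta}\simeq\Phi$ naturally in $\Phi$. This proves the first claim.

Suppose $\sigma$ is marked and $\alpha$ is a marked morphism of $I_{/k}$. The top map of the square is cocartesian, so $\bar\sigma(\alpha)$ is cocartesian over $\id_k$, hence an equivalence. Conversely, suppose each $\bar\sigma_k$ inverts marked morphisms. Given a marked $m:a\to b$, take $\alpha:m\to\id_b$ in $I_{/b}$. The bottom and right maps of the square are then equivalences, so the top map $\sigma(m)$ is cocartesian.
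\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Write $E=\Un F$.

\emph{Lax colimits.} Apply Proposition \ref{PropColim} to Lemma \ref{LemCoYoneda}. We obtain
$$E\simeq\colim_{(f:i\to j)\in\Tw(I)}I_{j/}\times F(i).$$
The legs $\theta_f:I_{j/}\times F(i)\to E$ lie over $I$ and preserve cocartesian morphisms. By Lemma \ref{LemEasy}(1) and (2), for every $X$ the map
$$\Map(\laxcolim(F),X)\to\lim\Map(I_{j/}\times F(i),X)\simeq\Map(E,X)$$
is a monomorphism onto the functors that invert every $\theta_f(m,\id_x)$ with $m$ marked in $I_{j/}$.

Up to equivalence, these are exactly the marked morphisms of $E$. Indeed, each of them is cocartesian and lies over a marked morphism. Conversely, let $n:j\to k$ be marked and $x\in F(j)$, and let $m:\id_j\to n$ be the corresponding morphism of $I_{j/}$. Since $\theta_{\id_j}(\id_j,x)\simeq x$, the cocartesian lift of $n$ at $x$ is $\theta_{\id_j}(m,\id_x)$. So $\laxcolim(F)$ has the universal property of $|E^\dag|$.

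\emph{Lax limits.} By (E) and (S), naturally in $K\in\Cat$,
\begin{align*}
\Map\big(K,\,\lim\Fun(I_{/i},F(j))\big)&\simeq\lim\Map(I_{/i}\times K,F(j))\\
&\simeq\Nat(I_{/-}\times K,F)\\
&\simeq\Map\big(K,\,\Fun^{\mathrm{cc}}_{/I}(\Ar(I),E)\big).
\end{align*}
Hence $\lim\Fun(I_{/i},F(j))\simeq\Fun^{\mathrm{cc}}_{/I}(\Ar(I),E)$, and the component of $\Phi$ at $f:i\to j$ is $F(f)\Phi_i$. Now replace $I_{/i}$ by $|I^\dag_{/i}|$ in the first line. By Lemma \ref{LemEasy}(1) and (2), this identifies $\laxlim(F)$ with the full subcategory of those $\Phi$ for which every $F(f)\Phi_i$ inverts marked morphisms. It is equivalent to ask this of every $\Phi_i$. By Lemma \ref{LemFree}, this subcategory is the $\infty$-category of marked sections.

\emph{Oplax colimits and limits.} The functor $(-)^\op$ is an automorphism of $\Cat$. It commutes with limits, colimits and localizations, and $\Fun(A^\op,X)\simeq\Fun(A,X^\op)^\op$. Applying the lax cases to $F^\op$ gives
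\begin{align*}
\oplaxcolim(F)&\simeq\laxcolim(F^\op)^\op\simeq|(\Un F^\op)^\dag|^\op\simeq|\Unc F^\dag|,\\
\oplaxlim(F)&\simeq\laxlim(F^\op)^\op\simeq\Fun^\dag_{/I}\big(I^\dag,(\Un F^\op)^\dag\big)^\op\\
&\simeq\Fun^\dag_{/I^\op}(I^{\op\dag},\Unc F^\dag).\qedhere
\end{align*}
\end{proof}

\section{Examples}
\noindent We close with two cases in which the formulas are familiar.

\subsection{Example: fully lax colimits}
\noindent Suppose that only the equivalences of $I$ are marked. The same is then true of the slices of $I$ and of both Grothendieck constructions, so no localization takes place and we recover Theorem \ref{ThmGHN}. For $I=\Delta^1$, the category $\Tw(I)$ is a span, and we obtain the mapping cylinder formula
$$\Un F\simeq\big(\Delta^1\times F(0)\big)\amalg_{\{1\}\times F(0)}F(1).$$
Formulas of this kind are the starting point in \cite{GHN}; here they are consequences.

\subsection{Example: constant diagrams}
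\noindent Let $F$ be constant with value $X$, and let the marking be arbitrary. Then $\Un F=I\times X$, and its marked morphisms are the pairs consisting of a marked morphism and an equivalence. Theorem \ref{ThmMain} and Lemma \ref{LemEasy}(1) give
$$\laxcolim(F)\simeq|I^\dag|\times X,\qquad\laxlim(F)\simeq\Fun(|I^\dag|,X).$$
In particular, every localization is the partially lax colimit of a diagram of points.

\end{document}
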